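# Holes of prescribed length modulo q ≥ 4 are hard to detect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd holes and even holes can be detected in polynomial time. Chudnovsky, Scott and Seymour raised the corresponding problem for holes of length $r$ modulo $q$. We prove that it is NP-complete for every fixed $q\ge4$ and every $r\not\equiv4\pmod q$, even in triangle-free graphs. If holes of length four are ignored, it is NP-complete for every $q\ge 4$ and every $r$. The proof determines the lengths of all unintended holes in a reduction. The same construction disproves the conjecture of Aboulker, Bonnet, Picavet and Trotignon that induced subdivisions of a fixed planar subcubic graph can be detected in polynomial time.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. For fixed integers $q\ge1$, $r$ and $\ell\ge4$, consider the following problem.

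> **Hole$(q,r,\ell)$.** Does the input graph have a hole whose length is at least $\ell$ and congruent to $r$ modulo $q$?

### Previous results

For $q\le2$ the problem is polynomial.

- Even holes were first detected by Conforti, Cornuéjols, Kapoor and Vušković [9]. Chang and Lu [4] reduced the running time on $N$-vertex graphs to $O(N^{11})$, and Lai, Lu and Thorup [14] to $O(N^9)$.
- Odd holes were first detected by Chudnovsky, Scott, Seymour and Spirkl [7]. Chiu, Lai and Lu [5] reduced the running time to $O(N^7)$.
- For arbitrary fixed $\ell$, the odd case is due to Chudnovsky, Scott and Seymour [6] and the even case to Cook and Seymour [11].

Chudnovsky, Scott and Seymour [6] raised the problem for general $q$, and saw "no prospect" of extending their algorithm to it. To our knowledge, no case with $q\ge3$ has been classified for general graphs. The known hardness results need extra input: a vertex that the hole must contain (Bienstock [2]), or a variable lower bound $\ell$ (Hajebi, as reported in [11]).

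Some related problems with larger moduli are polynomial. These include holes of length $2$ modulo $4$ in bipartite graphs, which is the recognition of balanced matrices [10], and not necessarily induced cycles of length divisible by a fixed $q$ [16].

### New results

**Theorem 1.** Fix integers $q\ge4$, $r$ and $\ell\ge5$.

1. Hole$(q,r,\ell)$ is NP-complete, even for triangle-free graphs.
2. It is NP-complete for bipartite graphs if $q$ is odd, or if $q\ge8$ and both $q$ and $r$ are even.

If $r\not\equiv4\pmod q$, both statements also hold for $\ell=4$.

For example, it is NP-complete to detect a hole of length divisible by $q$, for each $q\ge5$. It is also NP-complete to detect a hole of length $1$ modulo $4$, and likewise $3$ modulo $4$, although the union of these two classes is tractable.

For a fixed graph $H$, the problem **$H$-ISC** asks whether some induced subgraph of the input is a subdivision of $H$. It is polynomial for $K_{2,3}$ (Chudnovsky and Seymour [8]) and for $K_4$ (Le [15]). Aboulker, Bonnet, Picavet and Trotignon [1] found the first subcubic $H$ for which it is NP-complete. Their graph is non-planar and has 66 vertices. They conjectured, assuming P $\ne$ NP, that for subcubic $H$ the problem is polynomial exactly when $H$ is planar.

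A *branch vertex* of a subcubic graph is a vertex of degree three.

**Theorem 2.** Let $H$ be a 2-connected subcubic graph whose branch vertices are pairwise at distance at least three. Then $H$-ISC is polynomial if $H$ has at most two branch vertices, and NP-complete otherwise.

So the conjecture fails for the planar 16-vertex graph obtained by subdividing each edge of $K_4$ twice.

Finally, **Induced 2-Disjoint Paths** asks for an $s_1$–$t_1$ path and an $s_2$–$t_2$ path that are anticomplete. It was shown in [1] to be NP-complete in a class that excludes a non-planar induced minor. We show that the excluded graph can be planar.

**Theorem 3.** Induced 2-Disjoint Paths is NP-complete for bipartite graphs that exclude the $5\times5$ grid as an induced minor.

**What remains open.** We do not settle $q=3$. Nor do we settle the case $\ell=4$, $r\equiv4\pmod q$, in which 4-holes count as solutions. Section 7 explains why.

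### Method and credit

A *tracker*, in Chang and Lu's algorithm [4], records a three-vertex path of the hole being sought. After cleaning, that hole meets a full star cutset in at most three vertices. Unless an even hole is found outright, it lies in one block of the decomposition, and the tracker identifies the block.

Our hard instances have a similar property. A reduction to Hole$(q,r,\ell)$ has no prescribed vertex to rely on, so it must control every hole of the graph it builds. In our graph, every unintended hole of length at least five meets some cutset in a path of at most three vertices. This path confines the hole to one block, which lets us list all its possible lengths modulo $q$.

Our cutsets are a sequence of complete bipartite graphs. This layout was introduced by Bonnet and Y. Chang [3] for Maximum Independent Set. Czyżewska, Masařík, Pilipczuk and Rzążewski [12] use an argument close to our Lemma 5 to exclude a subdivided $K_4$ as an induced minor of those graphs. Complete multipartite graphs are used to synchronize induced paths in [1]. What is new here is the encoding of Exact Cover by a single hole, the control of all other hole lengths, and the resulting theorems.

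## 2. The construction

An instance of **Exact Cover** consists of sets $S_1,\dots,S_n\subseteq\mathbb Z_m$. A *solution* is a vector $x\in\{0,1\}^n$ such that each $e\in\mathbb Z_m$ lies in exactly one $S_j$ with $x_j=1$. Deciding whether a solution exists is NP-complete [13]. By adding new elements together with their singleton sets, we may assume that $n\ge1$ and that $m$ exceeds any given constant.

We build a graph $G$ from the instance and from integer parameters
$$\lambda,\ \alpha_0,\alpha_1,\ \beta_0,\beta_1\ge1,\qquad \gamma_0,\gamma_1\ge2,\qquad a_e,b_e\ge2\quad(e\in\mathbb Z_m).$$

Let $T=\mathbb Z_m\times\{0,1,*\}$ be the set of *tracks*. For $1\le j\le n$, define partial injections $f_j^0,f_j^1$ from $T$ to $T$:

- $f_j^0$ is the identity.
- For each $e\in S_j$, the map $f_j^1$ sends $(e,0)$ to $(e,1)$ and is undefined at $(e,1)$. It fixes all other tracks.

The tracks $(e,0)$ and $(e,1)$ count how often $e$ has been covered. The track $(e,*)$ is a return route.

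The graph has four kinds of pieces. All paths below have new internal vertices.

**Links.** For $0\le j\le n$ and $\tau\in T$, take a path $L_j(\tau)$ of length $\lambda$, with a left end and a right end. These paths are pairwise disjoint. Those with index $j$ form *layer* $j$.

**Wires.** For $1\le j\le n$, $i\in\{0,1\}$ and $\tau$ in the domain of $f_j^i$, join the right end of $L_{j-1}(\tau)$ to the left end of $L_j(f_j^i(\tau))$ by a path of length $\alpha_i+\gamma_i+\beta_i$. This is a *wire of type $i$ in column $j$*. Two of its vertices, the *entry* and the *exit*, divide it into a *left stub*, a *core* and a *right stub*:

```
            left stub           core          right stub
link end ------------- entry ---------- exit ------------- link end
           length α_i        length γ_i       length β_i
```

**Cross edges.** Let $X_j^i$ be the set of entries and exits of the type-$i$ wires in column $j$. Add all edges between $X_j^0$ and $X_j^1$. Put $X_j=X_j^0\cup X_j^1$.

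**Caps.** For each $e\in\mathbb Z_m$, add:

- a *left cap* $A_e$, a path of length $a_e$ between the left ends of $L_0(e-1,*)$ and $L_0(e,0)$;
- a *right cap* $B_e$, a path of length $b_e$ between the right ends of $L_n(e,1)$ and $L_n(e,*)$.

Our parameters will be bounded by constants. So $G$ has $O(mn)$ vertices and can be built in polynomial time.

### Basic properties

The graph $G[X_j]$ is complete bipartite. The vertices outside $X_j$ split into pairwise anticomplete *zones* of column $j$:

- The *left zone* consists of the left caps, the links of layers less than $j$, the wires of columns less than $j$, and the interiors of the left stubs of column $j$.
- The *right zone* is defined symmetrically.
- The interior of each core in column $j$ is a *core zone*.

An entry has exactly two neighbours outside $X_j$: one in the left zone and one in its own core zone. An exit has one in the right zone and one in its own core zone.

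**(T)** *If all $\alpha_i,\beta_i\ge2$, then $G$ is triangle-free.*

Links and caps form a forest. So a cycle without cross edges contains a whole wire, and has length at least four. The ends of a cross edge have no common neighbour in $X_j$. Their other neighbours are internal vertices of two different wires.

**(B)** *If $\alpha_0+\alpha_1$ and $\beta_0+\beta_1$ are odd, and all $\gamma_i,a_e,b_e$ are even, then $G$ is bipartite.*

All wire lengths have the same parity. So we can properly 2-colour the links and wires from left to right, colouring all links of a layer alike. Then $X_j^0$ receives one colour and $X_j^1$ the other. The ends of each cap have the same colour, so the colouring extends to the caps.

## 3. The holes of $G$

An induced subgraph is *mixed at $j$* if it meets both $X_j^0$ and $X_j^1$. It is *clean* if it is mixed at no column.

For $x\in\{0,1\}^n$, obtain $G_x$ from $G$ by deleting, for each $j$, the interiors of the wires of type $1-x_j$ in column $j$. The graph $G_x$ has no cross edges. It has maximum degree at most two, because the maps $f_j^i$ are injective.

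**Lemma 4.**

1. Every clean induced subgraph of minimum degree at least two lies in some $G_x$.
2. $G_x$ has a cycle if and only if $x$ is a solution. In that case the cycle is unique and is a hole of $G$. It visits the caps in the order $A_0,B_0,A_1,B_1,\dots,A_{m-1},B_{m-1}$. It uses $2m$ links of each layer and $2m$ wires of each column.

*Proof.* (1) Choose $x_j$ so that the subgraph misses $X_j^{1-x_j}$. Once this set is deleted, the remaining internal vertices of the type-$(1-x_j)$ wires in column $j$ form isolated or pendant paths. A subgraph of minimum degree at least two avoids them.

(2) Without its caps, $G_x$ is a disjoint union of paths running from left to right. So any cycle $C$ of $G_x$ contains a cap. Also, $C$ is a component of $G_x$.

Suppose that $C$ contains $A_e$, and follow it to the right from $L_0(e,0)$. It stays on track $(e,0)$ until the first chosen set containing $e$, where it moves to track $(e,1)$. If there is no such set, it reaches a dead end at $L_n(e,0)$. If there is a second such set, it reaches a dead end just before that column. Hence $e$ is covered exactly once, and $C$ contains $B_e$.

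If $C$ contains $B_e$, it follows track $(e,*)$ back to $A_{e+1}$.

These two implications show that $C$ contains every cap, that it has the stated form, and that $x$ is a solution. Conversely, if $x$ is a solution, the same route closes into a cycle. This cycle is a component of the induced subgraph $G_x$, so it is a hole of $G$. ∎

Call a graph *thin* if it is 2-connected and subcubic, has no 4-hole, and has its branch vertices pairwise at distance at least three. Every hole of length at least five is thin.

If $F$ is mixed at $j$, call $F[X_j\cap V(F)]$ its *tracker at $j$*.

**Lemma 5 (tracker lemma).** Let $F$ be a thin induced subgraph that is mixed at $j$.

1. The tracker is a star containing at most one branch vertex of $F$. At most three edges of $F$ have exactly one end in it.
2. $F-X_j$ is non-empty and lies in a single zone of column $j$.

*Proof.* The tracker is complete bipartite, has two non-empty sides, and has no 4-hole. So it is a star. Its diameter is at most two, so it contains at most one branch vertex of $F$. If it has $s$ vertices, the number of edges leaving it is at most $(2s+1)-2(s-1)=3$.

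A star is not 2-connected, so $F-X_j$ is non-empty. Delete the vertices of the tracker from $F$ one at a time. Start with its branch vertex, if it has one, and thereafter always delete a neighbour of a vertex already deleted. The first deletion preserves connectivity because $F$ is 2-connected. Each later vertex has degree at most one when it is deleted. Hence $F-X_j$ is connected, and lies in one zone. ∎

We say that $F$ *lies left of* a mixed column $j$ if $F-X_j$ is in the left zone. In that case $F$ misses $X_k$ for all $k>j$, so $j$ is its last mixed column. Symmetrically, $F$ can *lie right of* only its first mixed column.

Define
$$U=\{2\alpha_0+2,\ \alpha_0+\alpha_1+1,\ 2\alpha_1+2\},\qquad W=\{2\beta_0+2,\ \beta_0+\beta_1+1,\ 2\beta_1+2\}.$$
A sum of sets means the set of all sums.

**Lemma 6.** Suppose that
$$2(\lambda+\alpha_i+\gamma_i+\beta_i)\equiv0\pmod q\qquad(i=0,1).\tag{P1}$$
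Then every clean hole has length congruent to $2m\lambda+\sum_e(a_e+b_e)$ modulo $q$. Every other hole of length at least five has length congruent to a member of one of the following sets:

- **(i)** $\{\gamma_0+2,\ \gamma_1+2,\ \alpha_0+\alpha_1+1,\ \beta_0+\beta_1+1\}$;
- **(ii)** $2\lambda+U+W$;
- **(iii)** $2\lambda+a_e+U$ or $2\lambda+b_e+W$, for some $e$.

*Proof.* By Lemma 4, a clean hole has length
$$\sum_e(a_e+b_e)+2m\lambda+2m\sum_{j=1}^n(\lambda+\alpha_{x_j}+\gamma_{x_j}+\beta_{x_j}).$$
The first assertion follows from (P1).

Now let $C$ be a hole of length at least five that is not clean.

*Step 1: the shape of $C$ at a mixed column $j$.* By Lemma 5, the tracker is either an edge, whose ends have different types, or a three-vertex path, whose ends have the same type. Its two ends are the only vertices of $X_j\cap V(C)$ with a neighbour in $C-X_j$.

Suppose that $C-X_j$ lies in a core zone. Then the ends of the tracker are the entry and exit of that core. So $C$ has length $\gamma_i+2$, as in (i).

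Suppose that $C$ lies left of $j$. Then both ends of the tracker are entries, and $C$ contains their left stubs. It uses no other wire edge in column $j$. There are two cases.

- The two stubs start at the same link. Then they have different types, and $C$ has length $\alpha_0+\alpha_1+1$, as in (i).
- They start at different links. Then the stubs and the tracker form a path between the right ends of two links of layer $j-1$. Call this path a *turn*. Its length belongs to $U$.

Symmetrically, if $C$ lies right of $j$, then either it has length $\beta_0+\beta_1+1$, or it contains a turn between the left ends of two links of layer $j$, with length in $W$.

We may therefore assume that $C$ has a turn at each of its mixed columns.

*Step 2: the rest of $C$.* Let $j^-$ be the mixed column that $C$ lies right of, or $0$ if there is none. Let $j^+$ be the mixed column that $C$ lies left of, or $n+1$ if there is none. Then $j^-<j^+$, and there are no other mixed columns. The hole can use left caps only if $j^-=0$, and right caps only if $j^+=n+1$.

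Consider the edges of $C$ outside its turns and caps. They form whole links of layers $j^-,\dots,j^+-1$ and whole wires of the columns strictly between $j^-$ and $j^+$. Only one type of wire occurs in each such column. So these edges form disjoint paths running from left to right.

The ends of these paths are exactly the ends of the turns and caps of $C$. Each path therefore runs from layer $j^-$ to layer $j^+-1$. On at least one side, the only available ends are the two ends of a turn. Hence there are exactly two paths. On the other side they are joined by a second turn or by a single cap.

In each intermediate column, the two paths use wires of the same type. By (P1), their total length is congruent to $2\lambda$. Adding two turns gives (ii). Adding a turn and a cap gives (iii). ∎

## 4. Proof of Theorem 1

The problem is in NP. If $r\not\equiv4\pmod q$, then Hole$(q,r,4)$ and Hole$(q,r,5)$ are the same problem. So let $\ell\ge5$, and assume $m\ge3$.

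We choose parameters with $a_e,b_e\ge\ell$ that satisfy (P1) and the following conditions modulo $q$.

- **(P2)** None of $\gamma_0+2$, $\gamma_1+2$, $\alpha_0+\alpha_1+1$, $\beta_0+\beta_1+1$ is congruent to $r$.
- **(P3)** $r\notin2\lambda+U+W$.
- **(P4)** $a_e\notin r-2\lambda-U$ and $b_e\notin r-2\lambda-W$ for all $e$, and $2m\lambda+\sum_e(a_e+b_e)\equiv r$.

Given these conditions, Lemma 6 shows that the holes of length at least $\ell$ and residue $r$ are exactly the clean holes. By Lemma 4, one exists if and only if the Exact Cover instance has a solution. It remains to choose the parameters.

### Triangle-free graphs

**Case 1: $q\ge5$, or $q=4$ and $r$ is odd.** Choose $\alpha\in\{2,3\}$ with $2\alpha+1\not\equiv r$. Put
$$\alpha_0=\alpha_1=\beta_0=\beta_1=\alpha,\qquad\gamma_0=\gamma_1=\gamma,\qquad\lambda\equiv-2\alpha-\gamma,$$
where $\gamma$ is still to be chosen. Then (P1) holds, $U=W=\{2\alpha+1,2\alpha+2\}$, and
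$$2\lambda+U+W\equiv\{2,3,4\}-2\gamma.$$
So (P2) and (P3) hold provided that
$$\gamma\not\equiv r-2\qquad\text{and}\qquad2\gamma\notin\{2-r,\ 3-r,\ 4-r\}\pmod q.$$
These conditions exclude at most:

- four classes of $\gamma$ if $q$ is odd, in which case $q\ge5$;
- five classes if $q$ and $r$ are even, in which case $q\ge6$;
- three classes if $q$ is even and $r$ is odd, in which case $q\ge4$.

So a suitable $\gamma\ge2$ exists.

**Case 2: $q=4$ and $r$ is even.** Put $\alpha_0=\alpha_1=\beta_0=2$, $\beta_1=4$ and $\gamma_0=\gamma_1=\gamma$, where
$$(\lambda,\gamma)=(2,2)\ \text{ if } r\equiv2,\qquad(\lambda,\gamma)=(1,3)\ \text{ if } r\equiv0.$$
Each sum $\lambda+\alpha_i+\gamma+\beta_i$ is even, which gives (P1). The numbers in (P2) are $\gamma+2$, $5$ and $7$, and none is congruent to $r$. We have $U=\{5,6\}$ and $W=\{6,7,10\}$, so the even members of $U+W$ are $12$ and $16$. Since $2\lambda\not\equiv r$, condition (P3) holds.

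**The caps.** In both cases $W$ occupies two residues, so we can fix permitted values of the $b_e$. The set $U$ consists of two consecutive residues. So each $a_e$ may take any of $q-2$ consecutive residues. The sum of the $a_e$ can then take $m(q-3)+1$ consecutive values. Since
$$m(q-3)+1\ge3q-8\ge q,$$
it can take every residue, and (P4) can be satisfied. We choose representatives $a_e,b_e\in[\ell,\ell+q)$.

By (T), the graph is triangle-free. This proves part 1.

### Bipartite graphs

In a bipartite graph, a residue modulo an odd $q\ge5$ determines an even residue modulo $2q$. So we may assume that $q=2p$ and $r=2s$, with $p\ge4$.

**Case 3: $p\ge5$, or $p=4$ and $s$ is even.** Choose $\alpha\in\{1,2\}$ with $2\alpha+2\not\equiv r\pmod q$. Put
$$\alpha_0=\beta_1=\alpha,\qquad\alpha_1=\beta_0=\alpha+1,\qquad\gamma_0=\gamma_1=2g,\qquad\lambda\equiv-(2\alpha+1+2g)\pmod q.$$
Then (P1) holds, $U=W=\{2\alpha+2,2\alpha+4\}$, and $2\lambda+U+W\equiv\{2,4,6\}-4g$. So (P2) and (P3) hold provided that
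$$g\not\equiv s-1\qquad\text{and}\qquad2g\notin\{1-s,\ 2-s,\ 3-s\}\pmod p.$$
This excludes at most four classes if $p$ is odd, five if $p$ is even and $s$ is odd, and three if both are even. In each case fewer than $p$ classes are excluded, so a suitable $g\ge1$ exists.

**Case 4: $q=8$ and $r\equiv2$ or $6$.** Put $\alpha_0=\beta_0=1$ and $\alpha_1=\beta_1=2$, so that $U=W=\{4,6\}$. The following choices satisfy (P1)–(P3).

| $r$ | $\lambda$ | $\gamma_0,\gamma_1$ | $\lambda+\alpha_i+\gamma_i+\beta_i$ | numbers in (P2) | $2\lambda+U+W$ |
|---|---|---|---|---|---|
| 2 | 2 | 4, 2 | 8, 8 | 6, 4, 4, 4 | 12, 14, 16 |
| 6 | 4 | 2, 8 | 8, 16 | 4, 10, 4, 4 | 16, 18, 20 |

**The caps.** In both cases $U$ and $W$ each consist of two consecutive even residues. Fix permitted even values of the $b_e$, and take all $a_e$ even. Then $a_e/2$ may take any of $p-2$ consecutive residues modulo $p$. As before, $\sum_e a_e/2$ can take every residue modulo $p$. The required value of $\sum_e a_e$ is even, so (P4) can be satisfied.

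By (B), the graph is bipartite. This proves part 2. ∎

## 5. Proof of Theorem 2

### At least three branch vertices

The problem is in NP. Let $H$ have $\nu\ge3$ branch vertices.

First we find a cycle $Z$ of $H$ through at least three branch vertices. Take a path between two branch vertices whose internal vertices have degree two, and take a third branch vertex. Since $H$ is 2-connected, some cycle $Z$ contains both an edge of this path and an edge at the third vertex. It contains all three branch vertices.

Let $z_1,\dots,z_k$, with $k\ge3$, be the branch vertices on $Z$ in cyclic order. Obtain $H^-$ from $H$ by deleting the other vertices of $Z$. No two $z_i$ are adjacent, so each has degree one in $H^-$.

Given an Exact Cover instance with $m>k$, build $G$ with
$$\lambda=\alpha_i=\beta_i=1,\qquad\gamma_i=2,\qquad a_e=b_e=2|V(H)|.$$
Form $G^+$ by adding a copy of $H^-$ and identifying $z_i$ with the midpoint of $A_i$, for $1\le i\le k$. Assign the new vertices to the left zone of every column. Then Lemma 5 holds in $G^+$ with the same proof. So does Lemma 4(1), with $G_x\cup H^-$ in place of $G_x$.

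Suppose that the instance has a solution. The hole given by Lemma 4 visits $z_1,\dots,z_k$ in order, with more than $|V(H)|$ edges between consecutive ones. Together with $H^-$, it forms an induced subdivision of $H$.

Conversely, let $F$ be an induced subdivision of $H$ in $G^+$. It is 2-connected and has exactly $\nu$ branch vertices, pairwise at distance at least three. Each of its cycles contains at least two branch vertices, and so has length at least six. Thus $F$ is thin and triangle-free.

If an end of a link has degree three in $G^+$, its two neighbours on wires are adjacent. So it is not a branch vertex of $F$. A vertex of $X_j$ can be a branch vertex only if $F$ is mixed at $j$. By Lemma 5, the branch vertices of $F$ are therefore among:

- the $\nu-k$ branch vertices of $H$ outside $Z$;
- the vertices $z_1,\dots,z_k$;
- at most one vertex for each mixed column.

**Claim.** $F$ is clean.

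Suppose not. If $F-X_j$ lies in a core zone for some mixed column $j$, then $F$ has at most one branch vertex, which is impossible. So $F$ lies left or right of each mixed column, and there is at most one column of each kind.

If $F$ lies right of a mixed column, it misses $H^-$ and has at most two branch vertices. This is also impossible. Hence $F$ has exactly one mixed column $j$, and lies left of it.

If $z_i$ is a branch vertex of $F$, then $F$ contains all of $A_i$. Since $F$ has minimum degree two and is not mixed at columns $1,\dots,j-1$, it continues from each end of $A_i$ along links and wires until it reaches $X_j$. Different cap ends give disjoint paths, because the maps $f_h^0,f_h^1$ are injective for every column $h$.

By Lemma 5, at most three edges of $F$ enter $X_j$. So at most one $z_i$ is a branch vertex. Then $F$ has at most $(\nu-k)+1+1<\nu$ branch vertices, a contradiction. This proves the claim.

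It follows that $F\subseteq G_x\cup H^-$ for some $x$. Since $F$ has $\nu$ branch vertices, every $z_i$ is one of them. Hence $F\cap G_x$ is non-empty and has minimum degree at least two, so it contains a cycle. By Lemma 4, $x$ is a solution.

### At most two branch vertices

This part follows from known methods. If $H$ is a cycle, the task is to find an induced cycle of at least a fixed length, which is polynomial (see [11]).

Otherwise $H$ consists of three internally disjoint paths, of lengths $d_1,d_2,d_3\ge3$, between two vertices. We use the three-in-a-tree theorem [8]: one can decide in polynomial time whether a graph has an induced tree containing three given vertices. The argument follows [8], [11] and the beetle test in [4].

Enumerate all induced trees $Q$ consisting of three paths of lengths $d_1-1,d_2-1,d_3-1$ from a common vertex. Let $p_1,p_2,p_3$ be their other ends. Also enumerate vertices $y_1,y_2,y_3\notin V(Q)$, not necessarily distinct, such that the edges between $Q$ and $\{y_1,y_2,y_3\}$ are exactly the edges $p_iy_i$. Delete $N[Q]\setminus\{y_1,y_2,y_3\}$, and test for an induced tree containing $y_1,y_2,y_3$.

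A minimal such tree consists of three paths, possibly of length zero, from a common vertex to the $y_i$. Together with $Q$, it induces a subdivision of $H$. Conversely, every induced subdivision of $H$ gives a successful choice of $Q$ and the $y_i$. There are polynomially many choices. ∎

## 6. Proof of Theorem 3

The problem is in NP. Build $G$ with fixed parameters satisfying (B), and obtain $G'$ by deleting the interiors of $A_0$ and $B_0$. Let $s_1,s_2$ be the left ends of $L_0(0,0)$ and $L_0(-1,*)$. Let $t_1,t_2$ be the right ends of $L_n(0,1)$ and $L_n(0,*)$.

If the instance has a solution, the hole given by Lemma 4 leaves the two required paths in $G'$.

Conversely, take two anticomplete paths with these ends, and assume that each is induced. Both meet every $X_j$. If their union were mixed at $j$, its intersection with $X_j$ would be connected, which contradicts anticompleteness. So the two paths, together with $A_0$ and $B_0$, form a clean hole of $G$. By Lemma 4, the instance has a solution.

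To exclude the grid we use the argument of Bonnet and Chang [3]. The $5\times5$ grid has three pairwise anticomplete cycles, any two of which are joined by a path anticomplete to the third. If it were an induced minor of $G'$, then $G'$ would have induced cycles $C_1,C_2,C_3$ with the same property.

By Lemma 4, every clean hole uses $A_0$. So each $C_i$ is mixed at some column $j_i$, and we may assume $j_1\le j_2\le j_3$. Every path from $X_{j_1}$ to $X_{j_3}$ meets $X_{j_2}$, and $X_{j_2}\subseteq N[C_2]$. Hence no connected subgraph containing $C_1$ and $C_3$ is anticomplete to $C_2$, a contradiction. ∎

## 7. The remaining cases

**Modulus three.** The identity
$$(2\alpha_0+2)+(2\alpha_1+2)=2(\alpha_0+\alpha_1+1)+2$$
shows that $U$ contains at least two residues modulo $3$. The same holds for $W$. So $U+W$ contains every residue, and (P3) cannot hold. Detecting holes of length divisible by three, singled out in [6, 11], therefore remains open. Theorem 1 does show that each of its two halves, the lengths $0$ and $3$ modulo $6$, is NP-complete.

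**The residue class of four.** Each $G[X_j]$ contains 4-holes. So the construction says nothing about Hole$(q,4,4)$, although Hole$(q,4,5)$ is NP-complete for every $q\ge4$.
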